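\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pf}{\noindent {\bf Proof:}\ }
\newcommand{\fp}{\hspace{\fill} $\Box$ \par \bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Mahler Measure of Parametrizable Polynomials\\ Without Galois Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vandervelde proved that for an admissible polynomial $P\in\Z[x,y]$, the number $\pi m(P)$ is a rational combination of dilogarithms of elements in the Bloch groups of the fields attached to the toric points of~$P$.  We give a short, elementary proof.  Instead of parametrizing the curve over an extension field and invoking Galois descent for Bloch groups, we stay over~$\Q$, where division with remainder and three involutions of a conic suffice.  As an illustration we prove the formula
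\[ \pi m(y^2+y+x^2+x+1)=\tfrac34D(\omega)+\tfrac54D(\zeta)-\tfrac56D(\zeta^2), \]
conjectured in the same paper, in which $\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/5}$, and $D$ is the Bloch-Wigner dilogarithm.
\end{abstract}

\section{Introduction}

This paper gives a simple explanation for identities such as
\begin{eqnarray}
\pi m(y^2+y(x+1)+x^2+x+1) &=& 2D(i)-\tfrac34D(\omega), \label{exone}\\
\pi m(y^2+y+x^2+x+1) &=& \tfrac34D(\omega)+\tfrac54D(\zeta)-\tfrac56D(\zeta^2). \label{extwo}
\end{eqnarray}
Here $\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/5}$, and the Mahler measure $m(P)$ is the average of $\log|P|$ over the torus $|x|=|y|=1$.  Vandervelde~\cite{Van} proved the first identity and conjectured the second.  His main theorem, which is Theorem~\ref{main} below, accounts for their shape: the arguments of $D$ may be taken in fields determined by the points where $P$ vanishes on the torus.

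The general framework is due to Boyd and Rodriguez Villegas~\cite{BR}, and was developed further by Guilloux and March\'e~\cite{GM}.  Once $x\wedge y$ is written as a combination of terms $z\wedge(1-z)$ on the curve $P=0$, the Mahler measure becomes a sum of dilogarithms.  For rational curves, both \cite[\S5]{BR} and~\cite{Van} compute such an expression by splitting $x$ and $y$ into linear factors.  This introduces extraneous algebraic numbers, which are then removed by Galois descent for Bloch groups, a deep theorem whose standard proof goes through~$K_3$.  To make descent applicable in general, \cite{Van} also derives an evaluation formula involving winding angles, locates the parameters of the points on the torus by a perturbation argument, and averages over conjugate parametrizations.

All of these steps disappear if the functions $z$ are defined over~$\Q$.  We produce such functions in Section~3, in about a page.  That they exist is not new to $K$-theory: it can be deduced from Milnor's exact sequence~\cite{Mi1}, the transfer on~$K_2$, and Garland's theorem~\cite{Gar}.  We assume none of these.  We do borrow two elementary devices, both proved below: the division argument of Tate and Milnor (\cite[\S11]{Mi2}, \cite[\S2]{Mi1}), and an observation of Bass and Tate~\cite{BT} on quadratic extensions.  The step we have not seen elsewhere is to play three involutions against one another.  (A single involution with rational quotient is used, together with descent, in~\cite[\S1]{BR}.)  Apart from the basic properties of $D$ recalled next, the proof relies only on Jensen's formula, the implicit function theorem, and the fact that a curve of genus zero is a conic.

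We use the terminology of~\cite{Van}.  A polynomial $P\in\Z[x,y]$ is \textit{parametrizable} if it is irreducible over~$\C$ and the smooth projective model $X$ of the curve $P=0$ has genus zero.  Points of $X$ will be complex points, while $K=\Q(x,y)$ denotes the function field of $X$ over~$\Q$.  The coefficients along an edge of the Newton polygon, listed counter-clockwise, are those of an \textit{edge polynomial}, leading coefficient first.  We call $P$ \textit{tempered} if each edge polynomial is, up to sign, a product of cyclotomic polynomials.  A \textit{toric point} is a zero $(\mu,\nu)$ of $P$ with $|\mu|=|\nu|=1$.

The Bloch-Wigner dilogarithm $D(z)=\mathrm{Im}\,\mathrm{Li}_2(z)+\log|z|\arg(1-z)$ is continuous on $\mathbb{P}^1(\C)$, vanishes at $0$, $1$, $\infty$, and satisfies $D(\bar z)=-D(z)$; see~\cite{Zag}.  Away from these three points we have $dD(z)=\eta(z,1-z)$, where
\[ \eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f. \]
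For a field $F$, define $\partial\colon\Z[F]\to\wedge^2F^*$ by $\partial[z]=z\wedge(1-z)$ and $\partial[0]=\partial[1]=0$.  The same letter denotes the induced map $\Q[F]\to(\wedge^2F^*)\otimes\Q$.

\section{Two Standard Tools}

The first tool converts Mahler measure into dilogarithms.  The argument is that of~\cite[\S2]{BR}.

\begin{prop} \label{stokes}
Let $P$ be tempered and parametrizable, with finitely many toric points and with $x$, $y$ non-constant on~$X$.  Suppose that $x\wedge y=\partial\xi$ for some $\xi=\sum r_k[z_k]\in\Q[K]$, and put $V=\sum r_k\,D\circ z_k$.  Then
\[ 2\pi m(P)=\sum n_pV(p),\qquad n_p\in\Z, \]
where $p$ runs over the points of $X$ above toric points.
\end{prop}

\pf The function $V$ is continuous on~$X$.  Since $\eta$ is bimultiplicative and alternating, $dV=\eta(x,y)$ outside a finite set.  Enlarge this set to include the zeros and poles of~$y$, the ramification points of~$x$, and the points above toric points.  Cut the unit circle into finitely many open arcs avoiding the $x$-coordinates of this set, and lift the arcs to~$X$.  On each lift $|y|-1$ has constant sign; let $\gamma$ range over the lifts on which $|y|>1$.

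The leading coefficient of $P$ as a polynomial in $y$ has measure zero, since $P$ is tempered.  Jensen's formula in the variable $y$ therefore gives
\[ 2\pi m(P)=\sum_\gamma\int_\gamma\log|y|\,d\arg x=-\sum_\gamma\int_\gamma dV=\sum_p n_pV(p), \]
where $n_p$ is the number of paths $\gamma$ starting at $p$ minus the number ending there.  At any point, equally many lifts start and end.  If $|y(p)|\ne1$, then either all or none of these are among the~$\gamma$, so $n_p=0$. \fp

The second tool is the first step of Newton's method for expanding a branch of a curve.  We will apply it both at the zeros and poles of $x$ and $y$ and at the toric points.

\begin{prop} \label{newton}
Let $f$, $g$ be non-zero meromorphic functions on $X$ with $Q(f,g)=0$, where $Q$ is a non-zero polynomial over a field $k\subset\C$.  Suppose that $(\ord_pf,\ord_pg)=n(a,b)$ with $n>0$ and $\gcd(a,b)=1$, and put $w=g^a/f^b$.  Then the Newton polygon of $Q$ has an edge with inward normal $(a,b)$, and $w(p)$ is a root of its polynomial.  If this root is simple, then near $p$ both $f$ and $g$ are Laurent series, with coefficients in $k(w(p))$, in a function $s$ vanishing at~$p$.
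\end{prop}

\pf Choose integers with $ac+bd=1$ and let $s=f^cg^d$.  Then $s(p)=0$, $w(p)\ne0,\infty$, and $f^ig^j=s^{ai+bj}w^{cj-di}$.  After division by a monomial, the relation $Q(f,g)=0$ reads
\[ e(w)+sH(s,w)=0,\qquad H\in k[s,w,w^{-1}], \]
where the polynomial $e$ comes from the terms with $ai+bj$ minimal and $e(0)\ne0$.  Hence $e(w(p))=0$.  In particular $e$ is not constant, so it is the stated edge polynomial.  If $e'(w(p))\ne0$, the implicit function theorem expresses $w$ as a power series in~$s$, whose coefficients lie in $k(w(p))$ by implicit differentiation.  Finally, $f$ and $g$ are monomials in $s$ and~$w$. \fp

\section{Symbols on a Conic}

Let $S$ be the quotient of the vector space $(\wedge^2K^*)\otimes\Q$ by the image of~$\partial$, and write $\{f,g\}$ for the class of $f\wedge g$.  These \textit{symbols} are bimultiplicative and alternating, and $\{f,g\}=0$ if $f+g=1$ or $f=-1$.  Our goal is to show that $\{x,y\}=0$.

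For each $p\in X$ consider the \textit{tame symbol}
\[ \tau_p\{f,g\}=\bigl(g^{\ord_pf}/f^{\ord_pg}\bigr)(p), \]
taken in the $\Q$-vector space $\C^*/(\mbox{roots of unity})$.  The right side is bimultiplicative and alternating.  When $g=1-f$ it equals~$1$, except at a pole of~$f$, where it is~$\pm1$.  Thus $\tau_p$ is a linear map on~$S$.  An element of $S$ is \textit{unramified} if it lies in the kernel of every~$\tau_p$.

\begin{prop} \label{euclid}
Let $t\in K$ be non-constant.  If $\sigma\in S$ is unramified and is a combination of symbols with entries in $\Q(t)$, then $\sigma=0$.
\end{prop}

\pf By a \textit{prime} we mean a prime number or a monic irreducible polynomial in $\Q[t]$.  We compare prime numbers by magnitude and polynomials by degree, and regard the former as smaller than the latter.  The possible sizes are then well-ordered.  Suppose that $\sigma\ne0$.  Write it as a combination of symbols of primes so that the largest size occurring is minimal and, subject to this, so is the number of primes of that size.

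Let $h$ be one of the largest primes occurring, and let $R$ be $\Z$ or $\Q[t]$ according as $h$ is a number or a polynomial.  Let $U$ be the group generated by~$-1$, the other primes occurring, and all primes smaller than~$h$.  Write $\equiv$ for congruence modulo the span of the symbols with both entries in~$U$.  We will show that $\sigma\equiv0$, contradicting minimality.

Collecting the terms that involve $h$ gives $N\sigma\equiv\{h,a/b\}$, where $N$ is a positive integer and $a$, $b$ are products of primes in~$U$.  The image of $a/b$ in the field $R/hR$ is a root of unity.  For $R=\Z$ this holds because the field is finite.  For $R=\Q[t]$ it holds because at a zero $p\in X$ of~$h$ the trivial element $\tau_p(N\sigma)$ is a positive power of $(a/b)(p)$.  Replacing $N$ by a multiple, we may assume that $a$ and $b$ leave the same remainder on division by~$h$.

Denote the remainder of $a$ by $\tilde a$, and note that all non-zero remainders lie in~$U$.  It remains to show that $\{h,a\}\equiv\{h,\tilde a\}$ for every product $a$ of primes in~$U$.  Multiplying in one prime at a time and reducing after each step, we need only treat $a=rf$, where $r$ is a non-zero remainder and $f$ is a prime in~$U$.  Write $a=qh+\tilde a$.  If $q=0$ we are done.  Otherwise $q$ is no larger than~$r$, because $f$ is no larger than~$h$.  Hence $q\in U$, and
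\[ 0=\{qh/a,\ \tilde a/a\}\equiv\{h,\tilde a\}-\{h,a\}, \]
as required. \fp

The field $K$ need not have the form $\Q(t)$; indeed, the curves in (\ref{exone}) and~(\ref{extwo}) have no real points.  However, it is a quadratic extension of such a field in three related ways.

\begin{thm} \label{conic}
If $P$ is parametrizable, then every unramified $\sigma\in S$ is zero.
\end{thm}

\pf By Riemann-Roch, a curve of genus zero over $\Q$ is a smooth plane conic over~$\Q$.  Diagonalizing, we have $K=\Q(u,v)$ with $\alpha u^2+\beta v^2=1$ and $\alpha,\beta\in\Q^*$.  The involutions
\[ \iota_1(u,v)=(-u,v),\qquad \iota_2(u,v)=(u,-v),\qquad \iota_3=\iota_1\iota_2 \]
have fixed fields $\Q(v)$, $\Q(u)$, and $\Q(u/v)$, the last because $v^{-2}=\alpha(u/v)^2+\beta$.  They act on~$S$ and, being automorphisms of~$X$, preserve unramified elements.

Let $\iota$ be any one of them, with fixed field~$k$.  We claim that $S$ is spanned by the symbols having an entry in~$k$.  Since $[K:k]=2$, for any $f,g\in K^*$ the elements $1$, $f$, $g$ are linearly dependent over~$k$.  If one of $f$, $g$, $g/f$ lies in~$k$, then $\{f,g\}=\{f,g/f\}$ has the desired form.  Otherwise $af+bg=1$ with $a,b\in k^*$, and expanding $\{af,bg\}=0$ gives $\{f,g\}=\{b,f\}-\{a,bg\}$.  This proves the claim.

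For $a\in k^*$ we have $\{a,f\}+\iota\{a,f\}=\{a,f\cdot\iota f\}$, a symbol with both entries in~$k$.  Proposition~\ref{euclid} therefore applies to $\sigma+\iota\sigma$, and yields $\iota\sigma=-\sigma$.  As this holds for all three involutions,
\[ -\sigma=\iota_3\sigma=\iota_1\iota_2\sigma=\sigma, \]
and so $\sigma=0$. \fp

\section{The Bloch Group and the Main Result}

The Bloch group $B(F)$ of a field $F\subset\C$ is the kernel of $\partial\colon\Z[F]\to\wedge^2F^*$ modulo the five-term relations, and $D$ is defined on it by linearity.  We will only need to exhibit elements of the kernel.

Let $(\mu,\nu)$ be a toric point.  An edge of the Newton polygon of $P(x+\mu,y+\nu)$ \textit{faces the origin} if both coordinates of its inward normal are positive.  As in~\cite{Van}, a tempered, parametrizable polynomial is \textit{admissible} if at each toric point
\begin{itemize}
\item[(a)] $\mu^l=\nu^m$ for some integers $(l,m)\ne(0,0)$, and
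\item[(b)] just one edge faces the origin, and its polynomial is irreducible over $\Q(\mu,\nu)$.
\end{itemize}
The \textit{associated field} is generated over $\Q$ by $\mu$, $\nu$, and the roots of this edge polynomial.

\begin{thm}[Vandervelde] \label{main}
If $P\in\Z[x,y]$ is admissible, and $F_j$ are the fields associated with its toric points $(\mu_j,\nu_j)$, then
\[ \pi m(P)=\sum c_jD(\vartheta_j)\qquad\mbox{for some }\ \vartheta_j\in B(F_j),\ \ c_j\in\Q^*. \]
\end{thm}

\pf If a non-trivial monomial in $x$ and $y$ (negative exponents allowed) is constant on~$X$, then $P$ has at most two terms, with coefficients~$\pm1$.  In that case $m(P)=0$ and we take every $\vartheta_j=0$.  Otherwise the toric points are finite in number.  For an infinite real algebraic set is uncountable, whereas each of the countably many relations in~(a) has finitely many solutions on the curve.

At a zero or pole $p$ of $x$ or~$y$, Proposition~\ref{newton} applied to $P(x,y)=0$ shows that $\tau_p\{x,y\}=w(p)^n$ is a power of a root of an edge polynomial, hence a root of unity.  (This observation is from~\cite{FRV}.)  At all other points $\tau_p\{x,y\}=1$.  By Theorem~\ref{conic} we have $\{x,y\}=0$, that is,
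\begin{equation} x\wedge y=\sum r_k\;z_k\wedge(1-z_k),\qquad r_k\in\Q,\ \ z_k\in K\smallsetminus\{0,1\}. \label{tri} \end{equation}
Put $\xi_p=\sum r_k[z_k(p)]$, omitting the terms with $z_k(p)=0$, $1$, or~$\infty$.  Proposition~\ref{stokes} gives $2\pi m(P)=\sum n_pD(\xi_p)$.

Now let $p$ lie above $(\mu_j,\nu_j)$, and apply Proposition~\ref{newton} to $f=x-\mu_j$ and $g=y-\nu_j$ over $\Q(\mu_j,\nu_j)$.  Both functions vanish at~$p$, so the edge in question faces the origin.  Its roots lie in $F_j$ and are simple by~(b).  Hence $x$ and~$y$, and with them all elements of~$K$, are Laurent series in $s$ over~$F_j$.  In particular $\xi_p\in\Q[F_j]$, and taking leading coefficients defines a homomorphism $\ell\colon K^*\to F_j^*$.

Apply $\ell$ to both entries of each wedge in~(\ref{tri}).  If $z_k(p)$ is $0$, $1$, or $\infty$, then respectively $\ell(1-z_k)=1$, $\ell(z_k)=1$, or $\ell(1-z_k)=-\ell(z_k)$, so that term vanishes.  In the remaining terms $\ell$ is evaluation at~$p$.  Thus $\partial\xi_p=\mu_j\wedge\nu_j$, which is zero in $(\wedge^2F_j^*)\otimes\Q$ by~(a).  Consequently there is a positive integer $N$ for which every $N\xi_p$ defines an element of the corresponding $B(F_j)$.  We take $c_j=1/(2N)$ and $\vartheta_j=\sum n_pN\xi_p$, summed over the points $p$ above $(\mu_j,\nu_j)$. \fp

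We add two remarks, neither of which is needed above.  First, condition~(b) served only to identify a field over which $p$ is defined.  It may be dropped if each $\xi_p$ is instead assigned to the field of definition of~$p$, since we may then take for $s$ any local parameter at $p$ lying in~$K$.

Second, our definition of a tempered polynomial makes the vertex coefficients~$\pm1$.  This normalization is explicit in~\cite{BR}, and is used in~\cite{Van} when the measure of the leading coefficient is discarded.  In fact it is automatic, by an argument in the spirit of~\cite{CL}.  Suppose only that $P$ is parametrizable with coprime coefficients, and that the roots of its edge polynomials are roots of unity.  Then the vertex coefficients agree up to sign, and still $\{x,y\}=0$.  If a prime number divides them, let $v$ be its valuation and give the term $Cx^iy^j$ the weight $v(C)+\epsilon(i+j\sqrt2)$.  The least weight occurs away from the vertices for small $\epsilon>0$, and at a vertex for large~$\epsilon$.  So for some $\epsilon>0$ it occurs twice, say for different values of~$j$; the case of different $i$ is symmetric.  Give $\Q(x)$ the Gauss valuation with $v(x)=\epsilon$.  Because of the tie, $P(x,\cdot)$ has a root of valuation $\epsilon\sqrt2$, so $v$ extends to $K$ with $v(y)=\epsilon\sqrt2$.  The map $\{f,g\}\mapsto v(f)\wedge v(g)\in\wedge^2_{\Q}\mathbb{R}$ is well defined, since either $v(z)=v(1-z)$ or one of these is zero.  It does not vanish on $\{x,y\}$, a contradiction.

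\section{An Illustration of the Method}

In practice one need not even find~(\ref{tri}).  The proof of Theorem~\ref{conic} suggests computing $V+V\circ\rho$ for a few convenient involutions~$\rho$, and then joining toric points by an odd number of them.  In this way we establish~(\ref{extwo}), which was left open in~\cite{Van}.  We will use the duplication formula $2D(-z)=D(z^2)-2D(z)$ and Kummer's formula
\[ 2D(z)=D\!\left(\frac{z}{\bar z}\right)+D\!\left(\frac{1-1/z}{1-1/\bar z}\right)+D\!\left(\frac{1-\bar z}{1-z}\right), \]
both of which appear in~\cite{Zag}.

\begin{prop}
For $P(x,y)=y^2+y+x^2+x+1$ we have $\pi m(P)=\frac34D(\omega)+\frac54D(\zeta)-\frac56D(\zeta^2)$.
\end{prop}

\pf The curve is a smooth conic and $P$ is tempered.  A toric point is also a zero of
\[ P(x,y)-xy\,P(1/x,1/y)=(1-xy)(1-x/y-y/x). \]
If $xy=1$, then $x$ is a primitive fifth root of unity.  If $x^2+y^2=xy$, then $(1+x)(1+y)=P(x,y)=0$.  The toric points are therefore
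\[ p_1=(\omega,-1),\quad p_2=(-1,\bar\omega),\quad p_3=(\zeta,\bar\zeta),\quad p_4=(\zeta^3,\bar\zeta^3) \]
and their conjugates.  Let $V$ be the function arising from~(\ref{tri}).  It is odd under complex conjugation, because the $z_k$ are defined over~$\Q$.  With $x=e^{i\varphi}$, implicit differentiation gives
\[ \frac{d}{d\varphi}\log|y|=\mathrm{Im}\,\frac{x+2x^2}{y+2y^2}, \]
which is negative at $p_1,\ldots,p_4$.  So $n_p=-1$ at these points and $n_p=1$ at their conjugates, whence
\begin{equation} \pi m(P)=-V(p_1)-V(p_2)-V(p_3)-V(p_4). \label{four} \end{equation}

The conic has the involutions
\[ \rho_1(x,y)=(x,-1-y),\qquad \rho_2(x,y)=(-1-x,y),\qquad \rho_3(x,y)=\frac{(x,y)}{x^2+y^2}. \]
Let $G(z)=\frac13D(z^3)-D(z)$, so that $dG=\eta(z,1+z+z^2)$.  We claim that
\[ V+V\circ\rho_1=G(x),\qquad V+V\circ\rho_2=-G(y),\qquad V+V\circ\rho_3=\tfrac12D(-y^2/x^2). \]
Indeed, the left sides have differentials $\eta(x,1+x+x^2)$, $\eta(1+y+y^2,y)$, and $\eta(y/x,1+y^2/x^2)$, as do the right sides.  No constants intervene, since both sides are odd under conjugation.  The same reasoning shows that $G(z)+G(-1-z)=D(-z-z^2)$.

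Now $\rho_3(p_1)=p_2$, so
\begin{equation} V(p_1)+V(p_2)=\tfrac12D(-\omega)=-\tfrac34D(\omega). \label{third} \end{equation}
Likewise $\rho_3\rho_2\rho_1(p_3)=p_4$, because $(1+\zeta)(1+\zeta^3)=-\zeta^2$.  The alternating sum of our three relations along this chain is
\[ V(p_3)+V(p_4)=G(\zeta)+G(-1-\bar\zeta)+\tfrac12D(-\zeta^3)=2G(\zeta)-D(-\zeta-\zeta^2)+\tfrac12D(-\zeta^3). \]
By the definition of~$G$, Kummer's formula, and duplication, respectively,
\[ G(\zeta)=-D(\zeta)-\tfrac13D(\zeta^2),\quad D(-\zeta-\zeta^2)=-\tfrac12D(\zeta)-D(\zeta^2),\quad D(-\zeta^3)=\tfrac12D(\zeta)+D(\zeta^2). \]
Hence $V(p_3)+V(p_4)=-\frac54D(\zeta)+\frac56D(\zeta^2)$.  Substituting this and~(\ref{third}) into~(\ref{four}) gives the result. \fp

\begin{thebibliography}{99}

\bibitem{BT} H. Bass and J. Tate, The Milnor ring of a global field, in \textit{Algebraic $K$-theory II}, Lecture Notes in Math. 342, Springer, 1973, 349--446.

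\bibitem{BR} D. W. Boyd and F. Rodriguez Villegas, with an appendix by N. M. Dunfield, Mahler's measure and the dilogarithm (II), arXiv:math/0308041.

\bibitem{CL} D. Cooper and D. D. Long, The $A$-polynomial has ones in the corners, \textit{Bull. London Math. Soc.} 29 (1997), 231--238.

\bibitem{Gar} H. Garland, A finiteness theorem for $K_2$ of a number field, \textit{Ann. of Math.} 94 (1971), 534--548.

\bibitem{GM} A. Guilloux and J. March\'e, Volume function and Mahler measure of exact polynomials, arXiv:1804.01395.

\bibitem{Mi1} J. Milnor, Algebraic $K$-theory and quadratic forms, \textit{Invent. Math.} 9 (1970), 318--344.

\bibitem{Mi2} J. Milnor, \textit{Introduction to Algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem{FRV} F. Rodriguez Villegas, Modular Mahler measures I, in \textit{Topics in Number Theory}, Math. Appl. 467, Kluwer, 1999, 17--48.

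\bibitem{Van} S. Vandervelde, The Mahler measure of parametrizable polynomials, arXiv:math/0611159.

\bibitem{Zag} D. Zagier, The dilogarithm function, in \textit{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
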